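\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\skel}{\mathfrak s}

\begin{document}

\title{Signed arboreal singularities from Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shende showed that Nadler's arboreal singularity of a rooted tree is, up to deformation, the relative skeleton of the Lefschetz fibration whose fibre is the plumbing along that tree. The full class of arboreal singularities is indexed by trees with signs. We show that each of them comes from a Lefschetz fibration, and determine exactly when it comes from a tree plumbing. The tree may differ from the one we started with, and from real dimension $14$ on there may be no such tree.
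\end{abstract}

\section{Introduction}

Here are plane sections of the fronts of two arboreal singularities:

\begin{center}
\begin{tikzpicture}[thick]
\draw (-2,0)--(2,0);
\draw (1,0) parabola (-1.5,1);
\draw (-1,0) parabola (1.5,1);
\begin{scope}[xshift=6cm]
\draw (-2,0)--(2,0);
\draw (1,0) parabola (-1.5,1);
\draw (-1,0) parabola (1.5,-1);
\end{scope}
\end{tikzpicture}
\end{center}

Both are indexed by the tree $D_4$, rooted at a leaf. The one on the left is Nadler's \cite{N}. On the right, one branch is attached from the other side. Skeleta of Weinstein manifolds contain both kinds, which led Starkston \cite{St} and Eliashberg \cite{E} to put signs on the trees. \'Alvarez-Gavela, Eliashberg and Nadler \cite{AGEN} then proved that every singularity built from a point by stabilizations and transverse Liouville cones is symplectomorphic to an explicit model $L_T\subset T^*\RR^n$. Here $T$ is a \emph{signed tree}: a rooted tree with a sign on each vertex at distance at least two from the root. The signs are often regarded as a decoration which leaves the associated quiver alone; see for instance the introduction to \cite{ALW}. But the crossing on the left is absent on the right, and the singularity on the right will turn out to be of type $A_4$.

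A \emph{Liouville pair} $(X,F)$ is a Liouville manifold with a Liouville hypersurface $F\subset\partial_\infty X$. Its relative skeleton is the union of the skeleton $\skel(X)$ and the cone on $\skel(F)$. Given exact Lagrangian spheres $V_1,\dots,V_k\subset F$, attaching handles to $F\times D^2$ along their lifts at increasing angles produces the total space of a Lefschetz fibration \cite{Se,GP}. With the fibre $F\times\{1\}$ it forms a pair $X(F;V_1,\dots,V_k)$.

When $F$ is the plumbing $\Pi_T$ of copies of $T^*S^{n-1}$ along a tree and the $V_i$ are the zero sections, we write $(\RR^{2n},\Pi_T)$ for this pair. Its deformation class is independent of the order of the spheres: we may exchange consecutive disjoint spheres or permute cyclically, and for a tree these moves connect all orders. Shende's theorem \cite[Thm.~1.1]{Sh} says that this pair can be deformed so that its relative skeleton is Nadler's singularity for $T$. That is the case in which all signs agree.

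To state what happens in general, call a set of vertices a \emph{fork} if it consists of all children of one sign of a non-root vertex and has at least two members, or of all children of the root and has at least three. Cut the edges joining each fork to its parent, and call the remaining components \emph{strands}. A strand \emph{meets} a fork if it contains the parent or one of the members. We say $T$ is \emph{thin} if each strand meets at most two forks. In that case, let $T^\flat$ be the tree obtained by replacing each strand by a path with the same number of vertices and restoring the cut edges at the ends of these paths, at most one fork to each end. We prove:

\begin{theorem}\label{main}
Let $T$ be a signed tree and $n\ge\max(2,|T|-1)$. There is a Liouville pair $(\RR^{2n},F_T)$ with relative skeleton $L_T$ such that:
\begin{enumerate}
\item It is deformation equivalent to the pair of a Lefschetz fibration with $|T|$ critical points.
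\item It is deformation equivalent to $(\RR^{2n},\Pi_{T'})$, for a tree $T'$, if and only if $T$ is thin and $T'\cong T^\flat$.
\item If $T$ is not thin, its derived Fukaya--Seidel category is not the derived category of any acyclic quiver.
\end{enumerate}
\end{theorem}

\begin{example}
If siblings always have equal signs, then $T$ is thin and $T^\flat=T$. This includes Shende's theorem. Now let the root have a single child $a$. If $a$ has one child of each sign, then $T=D_4$ and $T^\flat=A_4$. If $a$ has two children of each sign, then $T$ is a star and $T^\flat=\widetilde D_5$. Giving the root two more children produces a tree with eight vertices which is not thin.

Eight is the minimum. A strand meeting three forks either has three forks below it, which takes at least nine vertices, or has two below and one above. The one above contributes a sibling, a parent, and another sibling or a grandparent. So \emph{all arboreal singularities in $\RR^{2n}$ come from tree plumbings if and only if $n\le6$.}
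\end{example}

\begin{remark}
The proof shows that the deformation class of $(\RR^{2n},F_T)$ is determined by $n$ and a series-parallel poset $P(T)$. We do not decide when two trees which are not thin give equivalent pairs; Ladkani's results on ordinal sums of posets \cite{La} suggest that this is delicate. Nor do we prove that $L_T$ determines $F_T$ up to isotopy. The negative statements in the theorem hold for any $F_T$ with the same skeleton, since the category depends only on that skeleton \cite{GPS}.
\end{remark}

\begin{remark}
Several ideas are borrowed. The notion of a ribbotopy, and the plan of shrinking sheets to small pods, are from \cite{Sh}. The shear \eqref{shear} is a form of one used in \cite{AGEN}. Formula \eqref{band} is an embedded version of Avdek's Liouville connected sum \cite{A}, and Lemma \ref{stab} is a form of Giroux's stabilization (see \cite{GP}) which keeps track of the skeleton.
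\end{remark}

\section{Two kinds of singular Legendrians}

Put $m=n-1$. We write $\rho$ for the root of $T$, $\hat v$ for the parent of $v$, $\sigma_v$ for its sign, and $T(v)$ for the subtree with root $v$. A choice of \emph{root signs} is an additional choice of signs for the children of $\rho$. Each $T(v)$ with $v\ne\rho$ comes with root signs.

On $J^1M$ we use the contact form $dz-p\,dy$. The contact vector field with Hamiltonian $h$ is
\[
\dot y=-h_p,\qquad \dot p=h_y+p\,h_z,\qquad \dot z=h-p\,h_p,
\]
and it expands the contact form at the rate $h_z$. For a function $c$ and a vector field $\xi$ on $M$, let $Y(c,\xi)$ be the field with Hamiltonian $cz-p(\xi)$. It is tangent to $j^1f$ exactly when $\xi f=cf$. We put $\xi_0=-\frac12 y\,\partial_y$ on $\RR^m$. By stereographic projection it extends to $S^m=\RR^m\cup\{N\}$, with a source at $N$.

\subsection{Arboreal singularities}

Let $\beta_+(t)=\max(t,0)^2$ and $\beta_-(t)=-\min(t,0)^2$. Index some of the coordinates of $\RR^n$ by the non-root vertices. For $v\in T(u)$ define
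\[
\phi_{u,u}=0,\qquad \phi_{u,v}=\beta_{\sigma_b}(x_b+\phi_{b,v}),
\]
where $b$ is the child of $u$ with $v\in T(b)$.

\begin{definition}[{\cite[\S2]{AGEN}}]
The \emph{arboreal singularity} $L_T\subset T^*\RR^n$ is the union of the zero section and the positive conormals of the hypersurfaces $\{x_a+\phi_{a,v}=0\}$, for $a$ a child of the root and $v\in T(a)$. It does not involve root signs. (Our signs are opposite to those of \cite{AGEN}, which has no effect on Theorem \ref{main}.)
\end{definition}

Let $w_v=2^{-\operatorname{dist}(\rho,v)}$, and let $w_i=1/2$ for the unindexed coordinates. Then $L_T$ is invariant under the Liouville field
\[
Z=\sum w_ix_i\partial_{x_i}+(1-w_i)p_i\partial_{p_i}.
\]
So it is the cone on a \emph{link} $\Lambda_T$ in the sphere $\partial_\infty\RR^{2n}$ of nonzero orbits of $Z$.

Choose root signs. The linear symplectomorphism
\begin{equation}\label{shear}
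x_a\mapsto x_a+\tfrac12\sigma_ap_a\qquad(a\text{ a child of }\rho)
\end{equation}
preserves $Z$ and carries $L_T$ to the union of the graphs of $d\phi_{\rho,v}$, $v\in T$. The space of orbits in $\{x\neq0\}$ is $J^1S^m$. Thus root signs determine a chart in which
\[
\Lambda_T=\bigcup_{v\in T}j^1(\phi_{\rho,v}|_{S^m})\subset J^1S^m .
\]
They also determine a partial order on the vertices, the pointwise order of the $\phi_{\rho,v}$. Writing $\oplus$ for the ordinal sum, it is $P(T)=P(\rho)$, where
\begin{equation}\label{poset}
P(v)=\Big(\bigsqcup_{\hat b=v,\ \sigma_b=-}P(b)\Big)\oplus\{v\}\oplus\Big(\bigsqcup_{\hat b=v,\ \sigma_b=+}P(b)\Big).
\end{equation}

\subsection{Bouquets}\label{bouquets}

\begin{definition}
A \emph{pattern} is a finite family of functions $g_v$ on the ball $D^m$ such that, for $v\ne w$, zero is a regular value of $g_v-g_w$ and of its restriction to $\partial D^m$. Two patterns are \emph{isotopic} if they are joined by a path of patterns.
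\end{definition}

Given a function $c$ and a field $\xi$ transverse to $\partial D^m$, any pattern can be isotoped to satisfy $\xi g_v=cg_v$ near the boundary. Indeed, precompose with a smooth retraction of a thin collar along $\xi$, and multiply all $g_v$ by a common positive function. This also works in families. In particular we may extend the $g_v$ to functions $f_v$ on $\RR^m$ with $\xi_0f_v=f_v$ outside $D^m$. They extend further to $C^1$ functions on $S^m$ with vanishing $1$-jet at $N$.

\begin{definition}
The \emph{bouquet} of the pattern is the union of the spheres $S_v=j^1f_v\subset J^1S^m$. They meet only at the point $N$ of the zero section.
\end{definition}

Fix root signs, and distinct vectors $d_b\in\RR^m$ for the members of each set of siblings of equal sign. If $v,w$ are incomparable, then $v\in T(b)$ and $w\in T(b')$ for two such siblings $b,b'$. Affine functions $g_v=t_v+\langle l_v,y\rangle$ form a \emph{standard pattern} of $T$ if
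\begin{align*}
t_w-t_v&>|l_w-l_v| &&\text{for }v<w,\\
\langle l_w-l_v,\,d_{b'}-d_b\rangle&>|t_w-t_v|\,|d_{b'}-d_b| &&\text{for }v,w\text{ incomparable}.
\end{align*}
These conditions are open, convex in $g$, and imply that $g$ is a pattern. Configuration spaces of $\RR^m$ are connected for $m\ge2$, so all standard patterns of $T$ are isotopic. (For $m\le1$ we only meet trees with at most $m+2$ vertices, where the choice of the $d_b$ amounts to a relabelling.) The isotopy class depends only on the poset $P(T)$, since the sets $T(b)$ used above are recovered by alternately passing to ordinal summands and to connected components.

To \emph{substitute} a pattern $(g'_v)$ for a member $g_a$ of another pattern is to replace $g_a$ by the functions $g_a+\delta g'_v$, with $\delta>0$ small. If all non-root vertices are children of $\rho$, then
\begin{equation}\label{star}
g_\rho=0,\qquad g_a=\sigma_a+\epsilon\langle d_a,y\rangle
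\end{equation}
is standard for small $\epsilon>0$. In general, substituting standard patterns of the $T(a)$ into \eqref{star} gives a standard pattern of $T$. Standard patterns remain standard under $O(m)$, and under pullback by the projection $D^{m+1}\to D^m$.

\section{Ribbons}

\subsection{Generalities}

A \emph{ribbon} for a compact subset $\Lambda$ of a contact manifold $W^{2m+1}$ is a Liouville hypersurface with skeleton $\Lambda$. We describe ribbons by vector fields. Recall that a compact invariant set is a \emph{repeller} if the backward flow shrinks some neighbourhood down to it. Equivalently, some neighbourhood contains no forward orbits other than those in the set \cite{C}.

\begin{definition}
A \emph{ribbon field} for $\Lambda$ is a contact vector field $Y$ near $\Lambda$ for which $\Lambda$ is a repeller and, for some contact form, $\mathcal L_Y\alpha=\gamma\alpha$ with $\gamma>0$ on $\Lambda$. A \emph{ribbotopy} is a smooth family of ribbon fields $Y_t$ for sets $\Lambda_t$ such that $\bigcup\Lambda_t\times\{t\}$ is a repeller in $W\times[0,1]$.
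\end{definition}

Let $h=\alpha(Y)$. Since $Yh=\gamma h$, the function $h$ vanishes on $\Lambda$. Its Reeb derivative is $\gamma$, so near $\Lambda$ the set $\Sigma=\{h=0\}$ is a hypersurface on which $\alpha$ is a Liouville form, with Liouville field $Y/\gamma$. A sublevel set in $\Sigma$ of a Lyapunov function is then a ribbon for $\Lambda$, well defined up to isotopy. In the same way a ribbotopy gives an isotopy of ribbons, and hence, if $W=\partial_\infty X$, a deformation of Liouville pairs.

\begin{lemma}\label{criterion}
Let $\Lambda$ be a compact invariant set of a contact field $Y$, and let $K\subset\Lambda$ be a compact set containing the chain recurrent set of $Y|_\Lambda$. Suppose that $\gamma>0$ on $K$ for some contact form, and that every forward orbit staying close enough to $K$ lies in $\Lambda$. Then $Y$ is a ribbon field for $\Lambda$. The same holds in families, with $K$ containing the chain recurrent set of each member.
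\end{lemma}

\begin{proof}
If $\Lambda$ is not a repeller, there are forward orbits outside $\Lambda$ in arbitrarily small neighbourhoods of it. Their limit sets are chain transitive, so subconverge to a chain transitive subset of $\Lambda$ (of a single $\Lambda_t$, in the case of a family). This subset lies in $K$. So some of these orbits eventually stay close to $K$, a contradiction.

Invariant probability measures on $\Lambda$ are supported in $K$, so $\gamma$ has positive integral against each of them. Hence its average $\gamma_\tau$ over a long time $\tau$ is positive on $\Lambda$. We have $\gamma_\tau=\gamma+Y\kappa$ for a function $\kappa$, so $e^\kappa\alpha$ is the required form.
\end{proof}

The hypotheses are easy to check for $Y(c,\xi)$. Suppose that over a compact subset of $M$ we have $c>0$, and $c>\nabla\xi$ as quadratic forms. Then a bounded forward orbit over that subset has $z=0$, and consequently $p=0$. For example, $Y(1,t\xi_0)$, $0\le t\le1$, is a ribbotopy of the zero section of $J^1S^m$.

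\begin{definition}
Let $Y$ be a ribbon field for $\Lambda$. A \emph{handle} on $\Lambda$ is a Legendrian copy $C$ of $\RR^m$ in $W\setminus\Lambda$ which, outside a ball, consists of backward orbits of $Y$ that cross the concentric spheres transversally and converge to $\Lambda$. This part of $C$ is its \emph{tail}.
\end{definition}

We often specify a handle by a compact Legendrian disc with boundary in $\Sigma$, the tail being the backward flow of the boundary. If disc and tail meet at a corner, then near the corner they form the $1$-jet of a $C^1$ function in a suitable front projection, and we smooth this function. The choices involved are contractible. It is an open condition that a collection of such discs determines disjoint handles, since the tails can be compared on the boundary of the ribbon.

\begin{lemma}\label{handles}
A ribbon field for $\Lambda$ extends to one for the union of $\Lambda$ with finitely many disjoint handles, canonically up to ribbotopy. A ribbotopy together with a family of disjoint handles extends to a ribbotopy.
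\end{lemma}

\begin{proof}
In a neighbourhood $J^1C$, consider Hamiltonians which vanish on $C$, agree with $h$ near $\Lambda$, and induce on $C$ a field pointing into all the concentric spheres, with a nondegenerate sink at the origin where $h_z>0$. They form a convex set. It is nonempty, as we may patch $h$ with $z-p(\xi_0)$. The origin is a hyperbolic zero with stable manifold $C$. So Lemma \ref{criterion} applies, with $K$ the union of $\Lambda$ and these zeros.
\end{proof}

The ribbon changes by attaching Weinstein handles. Conversely, suppose a skeleton coincides near a hyperbolic zero with its Legendrian stable manifold $C$. Then the zero is an attractor in the skeleton, so the complement of $C$ is a repeller and $C$ is a handle on it. The same holds in families. A small ellipsoid about the zero, together with the flow, parametrizes $C$ uniquely up to isotopy and $O(m)$.

A bouquet consists of handles on the source $N$ of $Y(1,\xi_0)$. We give it the resulting ribbon field, whose Hamiltonian near $S_v$ may be taken to be $z-f_v-(p-df_v)(\xi_0)$.

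\subsection{Cables}

A \emph{cable} of a handle $C$ is a finite collection of handles $C_v(\delta)$, depending smoothly on $\delta\ge0$, such that $C_v(0)=C$ and the first variations $g_v=\alpha(\partial_\delta C_v)|_{\delta=0}$ form a pattern on a large ball in $C$. The $C_v(\delta)$ are disjoint for small $\delta>0$, and \emph{cabling} $C$ means replacing it by them. Thus a bouquet is a cable of $S^m\setminus N$. Cabling one of its handles gives the bouquet of the substituted pattern.

\begin{lemma}\label{cable}
Every isotopy class of patterns is realized by a cable. Given a ribbotopy $\Lambda_t$ and a family of handles $C_t$, any cables of $C_0$ and $C_1$ with isotopic patterns are joined by a family of disjoint handles on $\Lambda_t$.
\end{lemma}

\begin{proof}
In $J^1C$, the handles near $C$ are given by small functions $f$ on a large ball $B$ which solve $h(j^1f)=0$ near $\partial B$. The sphere $\partial B$ is noncharacteristic, so near it there is exactly one small solution for each small boundary value. The linearized equation has the form $\xi g=cg$, and by \S\ref{bouquets} we may assume the pattern satisfies it near $\partial B$. The solution with boundary value $\delta g_v$ is then $\delta g_v+O(\delta^2)$. Patching it to $\delta g_v$ gives a cable.

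This construction works with parameters. Two cables with the same first variations are joined by interpolating the boundary values and the interior terms of order $\delta^2$. All the handles stay disjoint for small $\delta$, because the $1$-jets of the $g_v$ are disjoint on both $B$ and $\partial B$.
\end{proof}

\subsection{Pods}

Suppose a ribbon field is $Y(1,0)$ in a chart where the skeleton is the zero section. If $u$ is a function and $\{u\ge0\}$ is a regular disc, then $j^1(\pm u)$ over this disc determines a handle, whose tail is conormal to the boundary. We call it a \emph{pod}, and the disc $\{u\ge0\}$ in the skeleton its \emph{floor}. A small drift along the skeleton turns pods into a cable.

\begin{lemma}\label{pods}
Let $Y_t$ be a ribbotopy with constant skeleton $\Lambda\cup C$, where $C$ is a handle on $\Lambda$ for $t>0$. Suppose $Y_t=Y(1,t\xi_0)$ over a ball $B\subset C$ about the origin. For $Y_0$, let $j^1(\sigma_bu_b)$ be disjoint pods with floors $B_b\subset\operatorname{int}B$, and assume:
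\begin{enumerate}
\item $\xi_0u_b>0$ on $\partial B_b$;
\item for some distinct vectors $d_b$, whenever $\sigma_b=\sigma_{b'}$ the function $u_b-u_{b'}$ has the sign of $\langle d_b-d_{b'},y\rangle$ on $B_b\cup B_{b'}$.
\end{enumerate}
Then there is a ribbotopy, fixing the set $\Lambda\cup C$ and moving the pods through handles, after which $C$ and the pods form a cable with a pattern of the form \eqref{star}.
\end{lemma}

\begin{proof}
For small $t$, truncate the $b$-th pod to the disc $B_{b,t}=\{u_b\ge t\xi_0u_b\}\cap B_b$. Its boundary then lies in the hypersurface $\Sigma_t$, and by openness we get disjoint handles for $Y_t$. Fix a small $t>0$. The field $t\xi_0$ enters $B_{b,t}$ transversally, so over $B\setminus B_{b,t}$ the tail is the $1$-jet of a solution of $t\xi_0f=f$. Before smoothing the corner, the handle over $B$ is therefore $j^1(\sigma_bf_b)$ for the positive $C^1$ function
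\[
f_b(y)=\max_{s\ge0}\ e^{-s}u_b(e^{-ts/2}y).
\]
Indeed, the maximum is attained at the first time the orbit is in $B_{b,t}$. By (2), $f_b-f_{b'}$ has the sign of $\langle d_b-d_{b'},y\rangle$ when $\sigma_b=\sigma_{b'}$. It vanishes transversally, since the handles are disjoint. So linear interpolation is an isotopy of patterns from $(0,\sigma_bf_b)$ to $(0,\sigma_b+\epsilon\langle\sigma_bd_b,y\rangle)$. Smoothing the corners is a $C^1$-small change.

Since $Y_t$ is linear over $B$, the functions $\delta\sigma_bf_b$ define disjoint handles for $0<\delta\le1$. Together with $C$ they are the required cable. Lemma \ref{cable} carries it to $t=1$.
\end{proof}

Here is one use of this. Over a ball in any handle $C$, we may take the ribbon field to be $Y(1,\xi_0)$. Multiplying $\xi_0$ by $t+(1-t)\kappa$, for a cutoff $\kappa$ vanishing exactly on a smaller ball $B$, gives a ribbotopy as in the lemma. Consider the \emph{round pods} of a common sign defined by
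\begin{equation}\label{round}
u_b=\frac{\theta^2\epsilon^2-|y-d_b|^2}{2\theta}.
\end{equation}
Take the $d_b$ distinct and of equal length less than $\theta\epsilon$, so that (1) and (2) hold. The pods are translates of one another, and on each of them $(p,z)$ determines $y$. So they are disjoint for every $\theta>0$. Decreasing $\theta$ makes their floors disjoint too. Hence \emph{cabling with a pattern \eqref{star} whose signs are all equal is ribbotopic to attaching small round pods at distinct points}.

\subsection{Stabilization}

We say a pair $(X,F)$ \emph{has vanishing cycles} $V_1,\dots,V_k\subset F$ if it can be deformed to the pair of a Lefschetz fibration so that the $V_i$ are carried to the vanishing cycles. By Moser's argument, a Liouville homotopy of a ribbon is realized, after rescaling, by graphs in its contactization, and this holds in families. So we may assume that the fibre stays constant during the deformation, which then ends at $X(F;V_1,\dots,V_k)$.

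We need one general operation. Let $E\subset F$ be a Liouville subdomain, and $A=\partial E\cap\skel(F)$. The completion $\widehat F\times\CC$ is obtained from $\widehat E\times\CC$ by attaching a cobordism which is trivial away from $A\times\{0\}$. This set lies in the closed page $\partial_\infty(\widehat E\times\RR_{\ge0})$. Given any pair $(X,E)$, identify the closed page with $E$ by sliding along Liouville orbits. This preserves the conformal class of the Liouville form. By the neighbourhood theorem for hypersurfaces \cite[\S2.5]{G}, it extends to contact neighbourhoods, uniquely up to isotopy and smoothly in families. So the same cobordism can be attached to $X$, giving a pair with fibre $F$. We call this \emph{extending the fibre}. It respects deformations with constant fibre, and by construction takes $X(E;V)$ to $X(F;V)$.

\begin{lemma}\label{stab}
Let $(X,F)$ have vanishing cycles $V_1,\dots,V_k$, and let $F^+$ be obtained by attaching a small round pod. The pod can be moved through handles until its closure is a sphere $S$ meeting $\skel(F)$ transversally in one point, so that $F^+$ is a plumbing of $F$ with $T^*S$. The pair $(X,F^+)$ has vanishing cycles $V_1,\dots,V_k$ and $S$, with $S$ placed first or last.
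\end{lemma}

\begin{proof}
By symmetry we take the pod positive, and centred at $y=0$. Use the front projection with base coordinate $p$ and height $z^*=z-p\cdot y$. Over $|p|\le\epsilon$, the disc has front $z^*=\theta(\epsilon^2+|p|^2)/2$, and the tail has the lower front $z^*=\theta\epsilon|p|$. Multiply the latter by $1-s\chi(|p|)$, where $0\le s\le1$ and $\chi$ is a cutoff equal to $1$ near $0$. The result is still homogeneous near $p=0$, so we get a family of handles. At $s=1$ the closure is a flying saucer $S$, that is, a standard unknot. Near the origin it agrees with the cotangent fibre. This proves the first claim.

The pod lies in the contactization of $F$, so we may assume $(X,F)=X(F;V_1,\dots,V_k)$. Attach the handles for the $V_i$ very close to $F$, on the side away from the pod. They are then attached in the contactization of $F^+$, and can be carried along any deformation of $(F\times D^2,F^+)$. So it suffices to treat $k=0$.

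Deform $Y(1,0)$ to $Y(1,\xi)$, where $\xi$ is $C^1$-small, supported in the chart, and a positive multiple of $y\partial_y$ over a ball containing the projection of $S$. The origin becomes a source and $S\setminus\{0\}$ remains a handle. Let $E\subset F$ be a small ball about the source, shrink $S$ towards the source by the backward flow, and let $E^+\subset F^+$ be the union of $E$ with the new handle.

Now $E^+$ is a ribbon of the standard unknot $S$ in the boundary of the ball $E\times D^2$. Interpolating its Hamiltonian linearly with that of $Y(1,0)$ on $J^1S$ turns it into the standard ribbon. So $(E\times D^2,E^+)$ is deformation equivalent to the pair of the model fibration $\sum z_i^2$, which is $X(E^+;S)$.

Extend the fibre of both pairs from $E^+$ to $F^+$. The second becomes $X(F^+;S)$. For the first, note that the new handle is attached away from the orbits through $A=\partial E\cap\skel(F)$. So the cobordism is the same as for $E\subset F$, and near those orbits we may use the closed page of $\widehat E\times\CC$ itself. The result is $(F\times D^2,F^+)$.
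\end{proof}

\section{Proof of Theorem \ref{main}}

In \S\ref{tobouquet} we construct $F_T$ and deform it to the ribbon of a bouquet. In \S\ref{tolef} we find the Lefschetz fibration. The last two subsections decide when it comes from a tree.

\subsection{Arboreal links to bouquets}\label{tobouquet}

\begin{proposition}\label{normal}
For $n\ge\max(1,|T|-1)$, the link $\Lambda_T$ has a ribbon field, defined without reference to root signs. For every choice of root signs it is ribbotopic, within the chart $J^1S^m$, to the bouquet of a standard pattern of $T$.
\end{proposition}

\begin{proof}
The scaling $(x,p)\mapsto(x,e^tp)$ induces a contact field $Y^0$ on $\partial_\infty\RR^{2n}$, which is a ribbon field for the sphere $R=\partial_\infty\RR^n$. If $|T|=1$ it is $Y(1,0)$, and we use the ribbotopy $Y(1,t\xi_0)$. If $n=1$ and $|T|=2$, the link consists of three points and is already a bouquet. We now induct on $n$. Throughout, $a$ runs over the children of the root.

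\smallskip
\emph{Step 1: the ribbon field.} Identify the space $W_a$ of orbits in $\{p_a>0\}$ with $\{p_a=1\}$, and put $z=\sum_{i\ne a}w_ix_ip_i-x_a/2$. The Liouville form restricts to $\sum_{i\ne a}p_idx_i-dz$, so $W_a=J^1\RR^m$. In these coordinates
\[
\Lambda_T\cap W_a=\bigcup_{v\in T(a)}j^1\phi_{a,v},\qquad Y^0=Y\Big(-1,\,-\sum_{i\ne a}2w_ix_i\partial_{x_i}\Big).
\]
Let $\eta=\sum_{i\ne a}\mu_ix_i\partial_{x_i}$. Here $\mu_i=2w_i\le1/2$ for $i\in T(a)$, and each other $\mu_i$ is a positive function equal to $1/2$ near the origin and to $2w_i$ outside a compact set. Then $\eta\,\phi_{a,v}=\phi_{a,v}$.

The flow of $\eta$ gives coordinates $(\omega,r)\in S^{m-1}\times\RR$ on $\RR^m\setminus0$. Using the height $\bar z=e^{-r}z$, we have
\[
\Lambda_T\cap W_a=\{0\}\cup(G_a\times\RR),\qquad G_a=\Lambda_{T(a)}\subset J^1S^{m-1},
\]
where $\RR$ denotes the line $p_r=0$. By induction $G_a$ has a ribbon field, with Hamiltonian $h_a$. Near $G_a\times\RR$ we use the Hamiltonian
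\begin{equation}\label{band}
h=\chi(r)\,h_a-k(r)\,p_r .
\end{equation}
Here $\chi\ge0$ is supported in $(-1,1)$ and equals $1$ near $0$. The function $k$ vanishes only at $0$, equals $-r$ near $0$, and equals $\mp1$ for $\pm r\ge1$. For $r\le-1$ the field is $Y(1,\eta)$, which extends over the origin with a source there. For large $r$ it is $Y^0$, which extends over $R$.

Under this field $\dot r=k(r)$, the $J^1S^{m-1}$ component follows $\chi$ times the ribbon field of $G_a$, and
\[
\dot p_r=\chi'h_a+(\chi\,\partial_{\bar z}h_a-k')\,p_r .
\]
So $\Lambda_T$ is invariant. Its chain recurrent set lies in the union of $R$, the sources, and the sets $G_a\times\{0\}$. Near $G_a\times\{0\}$ the contact form is expanded as it is for $G_a$. A forward orbit staying there has its first component in $G_a$, and satisfies $\dot p_r=(1+\partial_{\bar z}h_a)p_r$. Time integrals of $\partial_{\bar z}h_a$ along $G_a$ are bounded below, so $p_r=0$. By Lemma \ref{criterion} we have a ribbon field.

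\smallskip
\emph{Step 2: deforming the $G_a$.} The same construction turns ribbotopies of the $G_a$ into a ribbotopy of $\Lambda_T$, provided the sets $G_a\times\RR$ stay disjoint for different $a$. First rescale $G_a$ by $(p_\omega,\bar z)\mapsto\delta(p_\omega,\bar z)$. This replaces $\phi_{a,v}$ by $\delta\phi_{a,v}$, so $p_{a'}$ still vanishes on $G_a\times\RR$ for the other children $a'$. Then apply the inductive ribbotopy of $G_a$, rescaled by $\delta$. The ratio $p_{a'}/p_a$ is constant along $Y^0$, so it is $O(\delta)$ on all of $G_a\times\RR$. Hence the sets stay disjoint for small $\delta$.

Let $C_a$ be the zero section of $W_a$. The first of these moves stays in the chart given by \eqref{shear}, and the second stays near $R\cup\bigcup C_a$, which lies in that chart. So we may assume each $G_a$ is the bouquet of a standard pattern of $T(a)$.

\smallskip
\emph{Step 3: cables of the $C_a$.} Consider what \eqref{band} gives when $G_a$ is replaced by the zero section, with the field $Y(1,\xi_0)$. The skeleton in $W_a$ is then $C_a$, and the field on $J^1\RR^m$ is
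\[
Y(k+\chi,\ \xi),\qquad \xi=k\,\partial_r+\chi\,\xi_0 .
\]
The field $\xi$ has a source, a saddle at $(N,0)$, and a sink $x_*$. The basin of the sink is the handle $C_a'=(S^{m-1}\setminus N)\times\RR=\RR^{m-1}\times\RR$, on which $\xi$ points into all round spheres about $x_*$. The skeleton from Step 2 is obtained by cabling $C'_a$. Its pattern is that of $G_a$, pulled back by the projection to $\RR^{m-1}$, so it is isotopic to a standard pattern of $T(a)$.

Choose a ball $B\subset C_a$ about $x_*$ outside which $\xi$ decreases $|x-x_*|$. Let $\xi'$ equal $x_*-x$ on $B$, patched to $\xi$ by a cutoff outside $B$. First increase the function $k+\chi$ on a compact set until it is very large on $B$. This is a ribbotopy by Lemma \ref{criterion}, applied at the three zeros. Then interpolate linearly from $\xi$ to $\xi'$. This is a ribbotopy by the same lemma, with $B\subset K$. The point $x_*$ stays a hyperbolic sink, so its basins form a family of handles from $C'_a$ to $C_a$.

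By Lemma \ref{cable}, $\Lambda_T$ is now ribbotopic to $R\cup\bigcup C_a$, with the field $Y^0$ near $R$ and each $C_a$ cabled by a standard pattern of $T(a)$.

\smallskip
\emph{Step 4: the $C_a$ as pods.} Pass to the chart $J^1S^m$. Here $R$ is the zero section, and $C_a$ is $j^1(\sigma_ax_a^2)$ over $\{\sigma_ax_a>0\}$. The field $Y^0$ points into the round spheres of $C_a$ in both charts, so the two parametrizations of this handle agree. Since $Y^0$ vanishes along $R$, its hypersurface is $\{z=Q(y,p)\}$ with $Q=O(|p|^2)$. We may replace its Hamiltonian by $z-Q$ without changing the handles. The Hamiltonians $z-sQ$, $0\le s\le1$, form a ribbotopy of $R$, and near $R$ their flows increase $|p|$ on $\Sigma_s$.

Fix a small $\epsilon>0$, and consider the discs
\[
j^1\big(\sigma_a(x_a^2-(1-s)\epsilon^2)\big)\quad\text{over }\{\sigma_ax_a\ge\epsilon\}.
\]
Their boundaries lie in $\Sigma_s\cap\{|p|=p_0\}$, where $p_0=2\epsilon\sqrt{1-\epsilon^2}$. These boundaries have disjoint projections to $T^*S^m$, since this holds at $s=1$. Discs of equal sign are translated together, and discs of opposite signs lie on opposite sides of $z=0$. The tails lie in $|p|<p_0$ and have small $z$, whereas the discs meet $|p|<p_0$ only where $|z|$ is close to $1$. So these discs determine disjoint handles for all $s$.

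At $s=0$ they are the pods of $u_a=\max(\sigma_ax_a,0)^2-\epsilon^2$. Centre the stereographic coordinates at the unit vector $q$ in the direction of $\sum\sigma_ae_a$. Hypothesis (1) of Lemma \ref{pods} holds for small $\epsilon$, and (2) holds with $d_a$ the projection of $\sigma_ae_a$ to $q^\perp$. So $R\cup\bigcup C_a$ is ribbotopic to the bouquet of \eqref{star}, with each $C_a$ moving through handles. Lemma \ref{cable} carries the cables along. We arrive at the bouquet of the substituted pattern, which is a standard pattern of $T$.
\end{proof}

Let $F_T$ be the ribbon from Step 1. The relative skeleton of $(\RR^{2n},F_T)$ is the cone on $\Lambda_T$, which is $L_T$. The weights $w_i$ can be deformed without changing the chart $J^1S^m$. So by Proposition \ref{normal} and \S\ref{bouquets}, \emph{the deformation class of this pair is determined by $n$ and $P(T)$, for any choice of root signs}.

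\subsection{Bouquets to Lefschetz fibrations}\label{tolef}

\begin{proposition}\label{lef}
The bouquet of a standard pattern of $T$ defines a pair with vanishing cycles $V_v$, $v\in T$, in some order. Suitably oriented, they satisfy $[V_\rho]=[S_\rho]$ and $[V_v]=[S_v]-[S_{\hat v}]$. If siblings always have equal signs, including the root signs, the pair is deformation equivalent to $(\RR^{2n},\Pi_T)$.
\end{proposition}

\begin{proof}
For a single vertex this is the model fibration. Build $T$ outwards from the root, at each stage adding all children of one sign of some vertex $v$. A standard pattern of the new tree is obtained by substituting for $g_v$ a pattern \eqref{star} with equal signs. By the discussion of \eqref{round}, this amounts to attaching small round pods to $S_v$, with the old skeleton fixed. By Lemma \ref{stab}, the pod of a child $b$ adds one vanishing cycle. Its class is that of the pod minus its floor, which in the new bouquet is $[S_b]-[S_v]$.

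Suppose siblings have equal signs, so that $v$ is a leaf whenever its children are added. We claim that at each stage the bouquet is ribbotopic to the plumbing of its vanishing cycles, and that for each leaf $v$ the handle $S_v\setminus N$ is carried to $V_v$ minus a point, away from the other spheres. Given this at one stage, Lemma \ref{cable} lets us perform the next cabling on the plumbing instead. We thus attach round pods at distinct points of $V_v$. Lemma \ref{stab} turns them into spheres plumbed to $V_v$, which are the new vanishing cycles. This proves the claim at the next stage.
\end{proof}

This proves part (1) of the theorem.

\subsection{Thin trees to plumbings}\label{thin}

Choose the root signs to be opposite if the root has exactly two children, and equal otherwise. Then the forks are exactly the maximal sets of two or more siblings of equal sign. For a fork $\Phi$ put $P_\Phi=\bigsqcup_{b\in\Phi}P(b)$. Let $s$ be a strand and $r$ its vertex nearest the root. By \eqref{poset}, $P(r)$ is an ordinal sum of the vertices of $s$ and of the $P_\Phi$ for forks with parent in $s$. Any two of the $P_\Phi$ are separated by a vertex of $s$.

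Suppose at most one $P_\Phi$ occurs. List the vertices of $s$ as $v_1,\dots,v_k$ by repeatedly removing a first or last summand other than $P_\Phi$. Put $v_1$ in the place of $r$, with the sign of $r$. Make $v_{i+1}$ the only child of $v_i$, and make $\Phi$ the set of children of $v_k$. Give the children of $v_i$ the sign $+$ if $v_i$ was removed as a first summand, and $-$ otherwise. This turns $s$ into a path without changing the poset.

If $T$ is thin, this applies to every strand except possibly that of the root, which may carry two forks. In that case take a vertex between them as the new root, and treat the summands on each side of it as above. The resulting signed tree has the same poset as $T$, and its underlying tree is $T^\flat$. Its siblings have equal signs, except perhaps for the root signs, which we are free to change. By Propositions \ref{normal} and \ref{lef}, $(\RR^{2n},F_T)$ is deformation equivalent to $(\RR^{2n},\Pi_{T^\flat})$.

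\subsection{The remaining trees}

We work over an algebraically closed field, and use the following facts.
\begin{itemize}
\item The derived Fukaya--Seidel category is a deformation invariant of the pair. It is generated by the thimbles, which form an exceptional sequence \cite{Se,GPS}. For $(\RR^{2n},\Pi_{T'})$ it is the derived category of the quiver $T'$ (see \cite{Se,Sh}).
\item In the derived category of an acyclic quiver, any exceptional sequence generates the derived category of another acyclic quiver \cite{CB}.
\item Derived equivalent tree quivers have the same underlying tree \cite{H}.
\end{itemize}
By \S\ref{thin} and the last fact, part (2) of the theorem follows from part (3).

Morphisms between two thimbles are computed by pushing the boundary of the first past that of the second, towards the fibre. Their Euler characteristic is thus an intersection number in $\RR^{2n}$, which is a linking number at infinity. So the classes of the vanishing cycles identify the Euler form with the Seifert form of $F_T\subset S^{2n-1}$, up to an overall sign and a transposition.

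\begin{lemma}\label{seifert}
In the basis $[S_v]$, the Euler form is, up to transposition, the form $\zeta$ with $\zeta(v,w)=1$ if $v\le w$ in $P(T)$ and $\zeta(v,w)=0$ otherwise.
\end{lemma}

\begin{proof}
The field $\partial_z$ is transverse to the ribbon of the bouquet. So we need the linking number of $j^1f_v$ and $j^1(f_w+\epsilon)$. These bound the graphs of the differentials of their homogeneous extensions. By Morse theory for the difference, the graphs have intersection number $1-\chi(\{f_v-f_w>\epsilon\})$, up to a universal sign.

If $v\le w$ this set is empty. Otherwise $\{f_v>f_w\}$ is contractible, being the part of $D^m$ where an affine function is positive, extended radially. The function $f_v-f_w$ has no small positive critical values, so $\{f_v-f_w>\epsilon\}$ is contractible as well. The overall sign is fixed by $\zeta(V_\rho,V_\rho)=1$.
\end{proof}

In particular $\zeta$ is, up to isomorphism and transposition, independent of the root signs. Also, if $T_0\subset T$ is a subtree, then the classes $[V_v]$, $v\in T_0$, span a copy of the form of $P(T_0)$. This is clear if $\rho\in T_0$. Otherwise let $o$ be the parent of the root of $T_0$. The span has the basis $[S_v]-[S_o]$, $v\in T_0$. Since $o$ lies below all of $T_0$ or above all of it, the form in this basis is again $\zeta(v,w)$.

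\begin{lemma}\label{threepairs}
If $T$ is not thin, it has a subtree $T_0$ whose form is that of an ordinal sum of points and three two-element antichains.
\end{lemma}

\begin{proof}
Let $s$ be a strand meeting at least three forks. If three of them have their parents in $s$, let $T_0$ consist of $s$ and two members of each. By \S\ref{thin}, its poset has the stated shape.

Otherwise two of the forks have their parents in $s$. Let $Q$ be the poset formed by $s$ and two members of each; it is an ordinal sum of points and two pairs. The vertex $r$ of $s$ nearest the root belongs to a third fork. Let $u$ be its parent and $b$ another member.

If $u=\rho$, this fork has a further member $b'$. Take $T_0=Q\cup\{u,b,b'\}$. For suitable root signs its poset is $Q\oplus\{u\}\oplus\{b,b'\}$, as required.

If $u\ne\rho$, take the same $T_0$ with $b'=\hat u$. For a suitable root sign, its poset is $\{b'\}\oplus\{u\}\oplus(Q\sqcup\{b\})$, or the sum in the reverse order. This is also a poset of the tree rooted at $u$ with children $r,b,b'$, so we are back in the previous case.
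\end{proof}

Call the three pairs $\{b_i,b_i'\}$, $i=1,2,3$, in increasing order, and let $I$ be the set of the remaining points. Then
\[
2\,\zeta(x,x)=\Big(\sum_v x_v\Big)^2+\sum_{v\in I}x_v^2+\sum_{i=1}^3(x_{b_i}-x_{b'_i})^2\ \ge\ 0 .
\]
Put $E_i=b_i+b_i'$. The vectors $\delta_1=E_1-E_2$ and $\delta_2=E_2-E_3$ satisfy $\zeta(\delta_i,\delta_i)=0$. Since $\zeta(E_i,E_j)$ equals $4$, $2$, $0$ for $i<j$, $i=j$, $i>j$ respectively,
\[
\zeta(\delta_1,\delta_2)=4-4-2+4=2 .
\]

Suppose the category of $(\RR^{2n},F_T)$ were that of an acyclic quiver. Then the thimbles indexed by $T_0$ would generate the derived category of an acyclic quiver with this Euler form, or its transpose. The form is semidefinite, so the components of that quiver would be Dynkin or extended Dynkin. Its isotropic vectors would be combinations of the null roots of distinct components, and the Euler form would vanish on any two of them. This contradicts $\zeta(\delta_1,\delta_2)=2$, and completes the proof of Theorem \ref{main}. \qed

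\end{document}
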